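\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\bR}{\mathbf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\hX}{\widehat X_Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Coh}{Coh}
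\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\hocolim}{hocolim}

\title{Intrinsic formal completion of a triangulated category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Efimov's categorical completion of the derived category of a separated Noetherian scheme $X$ along $D^b_{coh,Y}(X)$ yields the algebraizable part of the derived category of the formal scheme $\hX$. We define a completion $\widehat\cT$ of a small enhanced triangulated category $\cT$ which uses no ambient category and no tensor product. For $\cT=D^b_{coh,Y}(X)$ it contains the compact objects of Efimov's completion, and we prove that it is all of $D^b_{coh}(\hX)$.

The result holds for every Noetherian formal scheme, algebraizable or not. Its version for perfect complexes also holds for completions of quasi-compact quasi-separated schemes. On smooth projective surfaces we determine when the two completions agree.
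\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about recovering the derived category of a formal scheme by a purely categorical procedure. The question is due to Kontsevich, and the first answer was given by Efimov \cite{Ef1}. Using derived double centralizers, he defined the completion $\widehat\cD_\cT$ of a compactly generated enhanced category $\cD$ along a thick subcategory $\cT$. His main theorem states that, for a separated Noetherian scheme $X$ and a closed subscheme $Y$,
\begin{equation}\label{efimov}
\widehat{D(X)}_{D^b_{coh,Y}(X)}\cong D_{alg}(\hX).
\end{equation}
The compact objects on the right form the category $\Perf_{alg}(\hX)$, the thick subcategory of $\Perf(\hX)$ generated by restrictions of perfect complexes on $X$. It can miss line bundles, already for a line in $\mathbb P^2$ \cite{Ef2}, and it contains no non-perfect coherent sheaf. Moreover, the left side of \eqref{efimov} requires an algebraization $X$.

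We recover all of $D^b_{coh}(\hX)$, and we do so from the abstract category $D^b_{coh,Y}(X)$ alone. Let $\cT$ be an essentially small Karoubian enhanced triangulated category, and $D(\cT)\supset\cT$ its derived category of DG modules. The \emph{intrinsic completion} $\widehat\cT$ consists of the modules $M$ such that:

(a) $M$ is obtained from one object of $\cT$ by direct sums, direct summands and extensions, without shifts;

(b) in the quotient $D(\cT)/\cT$, a direct sum of shifts of one object of $\cT$ has no non-zero morphisms to $M$.

Our main result is the following (see Subsection \ref{centralizers}). Its top row is \eqref{efimov}.

\begin{theo}\label{intro1}
Let $X$ be a Noetherian scheme, $Y\subset X$ a closed subset, and $\cT=D^b_{coh,Y}(X)$. There is a commutative diagram with fully faithful vertical arrows
\begin{equation}
\begin{CD}
(\widehat{D(X)}_\cT)^c @>\cong>> \Perf_{alg}(\hX)\\
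@VVV @VVV\\
\widehat\cT @>\cong>> D^b_{coh}(\hX).
\end{CD}
\end{equation}
The subcategory $\Perf(\hX)$ corresponds to the objects $M\in\widehat\cT$ such that, for each $G\in\cT$, we have $\Hom(M,G[i])=0$ for $i\gg0$.
\end{theo}

The bottom row is a case of a more general statement (see Theorem \ref{main}). The subscript $t$ indicates complexes with torsion cohomology.

\begin{theo}\label{intro2}
1) Let $\fX$ be a Noetherian formal scheme. Let $\cT\subset D^b_{coh,t}(\fX)$ be a thick subcategory which is stable under tensoring with $\Perf_t(\fX)$ and contains an object with support $\fX$. Then
\begin{equation}
\widehat\cT\cong\{E\in D^b_{coh}(\fX): K\otimes E\in\cT\text{ for all }K\in\Perf_t(\fX)\}.
\end{equation}
In particular, $\widehat{D^b_{coh,t}(\fX)}\cong D^b_{coh}(\fX)$ and $\widehat{\Perf_t(\fX)}\cong\Perf(\fX)$.

2) Let $X$ be a quasi-compact quasi-separated scheme, and $Y$ a closed subset with quasi-compact complement. Then $\widehat{\Perf_Y(X)}\cong\Perf(\hX)$, where $\hX$ is the derived formal completion.
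\end{theo}

Here are two consequences (see Subsection \ref{consequences}). The first needs no regularity, in contrast with the statement about double centralizers in \cite[Corollary 1.2]{Ef1}.

\begin{cor}\label{affine}
Let $R$ be a commutative Noetherian ring, $M\in D^b_{f.g.}(R)$, and $I$ the annihilator of $H^*(M)$. Let $\langle M\rangle$ be the thick subcategory generated by $M$, and $\Kos$ the Koszul complex on generators of $I$. Then
\[
\widehat{\langle M\rangle}\cong\{E\in D^b_{f.g.}(\widehat R_I):\Kos\otimes_RE\in\langle M\rangle\}.
\]
\end{cor}

\begin{cor}\label{morita}
Let $Y\subset X$ and $Y'\subset X'$ be closed subsets of Noetherian schemes.

1) If $D^b_{coh,Y}(X)$ and $D^b_{coh,Y'}(X')$ are equivalent as triangulated categories, then $D^b_{coh}(\hX)\cong D^b_{coh}(\widehat X'_{Y'})$ and $\Perf(\hX)\cong\Perf(\widehat X'_{Y'})$.

2) If $X$ and $X'$ are of finite type over a field $k$, then conversely every $k$-linear exact equivalence $D^b_{coh}(\hX)\cong D^b_{coh}(\widehat X'_{Y'})$ restricts to an equivalence $D^b_{coh,Y}(X)\cong D^b_{coh,Y'}(X')$.
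\end{cor}

For surfaces we determine when the two rows of Theorem \ref{intro1} coincide. We do not have such a criterion in higher dimension.

\begin{theo}\label{surfaces}
Let $X$ be a smooth connected projective surface over an algebraically closed field, and $Y\subset X$ a curve with irreducible components $Y_i$. Then $\Perf_{alg}(\hX)=\Perf(\hX)$ if and only if the matrix $(Y_i\cdot Y_j)$ is negative semi-definite.
\end{theo}

The affine case of \eqref{efimov} and its variants are studied in \cite{DGI,PSY1,Mi,BGW}. The results closest to ours concern \emph{smooth and proper} $X$ over a field. In that case Efimov \cite{Ef2} identifies $\Perf(\hX)$ with the $\Perf_Y(X)$-modules whose values are perfect over the field, and Gao \cite{Ga} obtains it as an enriched Cauchy completion of a solid categorical completion. Maillard and \v S\v tov\'\i\v cek \cite{MS} reconstruct dualizable torsion objects from compact ones in tensor triangulated categories whose morphisms are finite over a Noetherian ring of operators; see \cite{Kr} for local rings. These descriptions rest on finiteness over a base ring, which is not available on a general scheme. For $Y=X$, intrinsic descriptions of $D^b_{coh}(X)$ in terms of $\Perf(X)$ are due to Rouquier \cite{Ro} and Neeman \cite{Ne3}. Our condition (b) is modelled on Rouquier's locally finitely presented functors. The quotient $D(\cT)/\cT$ is the Calkin category of \cite{Ef2}, and generation in a bounded range of shifts, as in (a), comes from \cite{Ne2}.

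The contents of the sections are as follows.

Section \ref{preliminaries} collects facts on torsion complexes. Section \ref{definition} introduces the intrinsic completion.

Section \ref{properties} deals with the main difficulty: condition (b) concerns global morphisms, whereas coherence is local. Lemmas \ref{sigma} and \ref{ghost} allow us to pass from one to the other.

In Section \ref{relation} we prove Theorems \ref{intro1} and \ref{intro2} and their corollaries, and show that they do not extend to Artin stacks. Theorem \ref{surfaces} is proved in Section \ref{sect_surfaces}.

\section{Preliminaries}
\label{preliminaries}

Everything is linear over a commutative ring $k$. Tensor products and direct images are derived. We treat two settings together.

(N) $\fX$ is a Noetherian formal scheme, and $D_t(\fX)$ is the derived category of complexes of $\cO_\fX$-modules with quasi-coherent torsion cohomology.

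(Q) $\fX$ stands for a pair $(X,Y)$ as in Theorem \ref{intro2} 2), and $D_t(\fX)=D_Y(X)$ consists of complexes with quasi-coherent cohomology supported on $Y$. An open subset of $\fX$ means a quasi-compact open subset of $X$.

For Noetherian $X$ we have $D_Y(X)\cong D_t(\hX)$ \cite[Proposition 5.2.4]{AJL}. In both settings, an affine open $W$ comes with a ring $R$ and an ideal $I=(x_1,\dots,x_s)$, and we identify $D_t(W)$ with the category of complexes of $R$-modules with $I$-torsion cohomology. We put $\Kos=\Kos(x_1,\dots,x_s)$, in degrees $[-s,0]$. Let $\Gamma$ be the derived torsion functor. The tensor unit of $D_t(\fX)$ is $\one=\Gamma\cO$, and
\begin{equation}\label{unit}
\one|_W\cong\hocolim_n\Kos(x_1^n,\dots,x_s^n)^\vee.
\end{equation}

We use the following standard facts; see \cite{BvdB} and \cite[\S\S5--6]{Ro} for (Q), and \cite[\S5]{AJL} and \cite{AJPV} for (N).

(F1) The category $D_t(\fX)$ is compactly generated. Its compact objects are the perfect complexes which it contains; they form $\Perf_t(\fX)$. Each $K\in\Perf_t(\fX)$ is dualizable, with $K^\vee\in\Perf_t(\fX)$. In particular $K$ is a direct summand of $K\otimes K^\vee\otimes K$.

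(F2) For an open subset $j:U\to\fX$ with complement $Z$, the functor $j_*$ preserves direct sums and satisfies the projection formula. Putting $L_U=j_*j^*$, we have triangles
\[
\Gamma_ZF\to F\to L_UF,\qquad L_{U\cup V}F\to L_UF\oplus L_VF\to L_{U\cap V}F.
\]
By iterating the second one, we find finitely many affine opens $W_i$ such that every $F$ lies in the thick subcategory generated by the $L_{W_i}F$.

(F3) Every object of $\Perf_t(U)$ is a direct summand of the restriction of an object of $\Perf_t(\fX)$. For $K,K'\in\Perf_t(\fX)$, every morphism $K|_U\to K'|_U$ has the form $b|_U\circ(a|_U)^{-1}$ for a diagram $K\xleftarrow{a}C\xrightarrow{b}K'$ in $\Perf_t(\fX)$.

Fact (F3) is the localization theorem \cite[Theorem 2.1]{Ne1}. It applies because the kernel of $j^*$ is generated by perfect objects, by (F1) for the completion along $Z$.

\begin{defi}
In setting (N), a subcategory of definition is a subcategory $\cT$ as in Theorem \ref{intro2} 1). In setting (Q), the only subcategory of definition is $\Perf_t(\fX)$. For such $\cT$ we put
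\[
\cT^\natural=\{F\in D_t(\fX):K\otimes F\in\cT\text{ for all }K\in\Perf_t(\fX)\}.
\]
\end{defi}

The subcategory $\cT^\natural$ is thick and contains $\cT$. We also need:

(F4) For $G\in\cT$, the functor $\bR\Hom(G,-)$ commutes with direct sums of uniformly bounded below complexes.

In setting (Q) this follows from (F1). In setting (N) it follows from the local-to-global spectral sequence, since $G$ locally has a bounded above resolution by finite free modules, and cohomology on a Noetherian space commutes with direct sums.

The next proposition is essentially known; see \cite{PSY2,Ef2,BS}. We include a proof in the generality we need.

\begin{prop}\label{cofinite}
1) In setting (N), the functor $\Gamma$ gives an equivalence $D^b_{coh}(\fX)\cong D^b_{coh,t}(\fX)^\natural$.

2) In both settings, $F\in\Perf_t(\fX)^\natural$ if and only if $F|_W$ lies in the thick subcategory generated by $\one|_W$ for every affine open $W$.
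\end{prop}

\begin{proof}
For $F\in D_t(\fX)$ and an affine open $W$, let $M\in D(R)$ be the derived $I$-completion of $F|_W$. Then $F|_W\cong\Gamma M$ and $\Kos\otimes M\cong\Kos\otimes F|_W$. Recall \cite[Tag 091N]{St} that derived complete modules are closed under cokernels, that derived complete complexes have derived complete cohomology, and that a derived complete module $N$ with $N=IN$ is zero. For $x\in I$ and a derived complete complex $E$, the embedding
\begin{equation}\label{nakayama}
H^i(E)/x\hookrightarrow H^i(\Kos(x)\otimes E)
\end{equation}
then shows, by induction on $s$, that $H^i(\Kos\otimes E)=0$ implies $H^i(E)=0$.

1) Put $\Lambda=\bR\mathcal Hom(\one,-)$. By \cite[6.2.1, 6.3.1]{AJL}, $\Gamma$ is fully faithful on $D^b_{coh}(\fX)$, we have $\Lambda\Gamma E\cong E$ for coherent $E$, and $\Gamma\Lambda F\cong F$ for torsion $F$. Since $K\otimes\Gamma E\cong K\otimes E$ for $K\in\Perf_t(\fX)$, the image lies in $D^b_{coh,t}(\fX)^\natural$.

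Conversely, let $F\in D^b_{coh,t}(\fX)^\natural$. By (F3), $\Kos\otimes M\in D^b_{f.g.}(R)$, so $M$ is bounded. As $R$ is complete, a derived complete module $N$ with $N/xN$ finitely generated is itself finitely generated. So \eqref{nakayama} gives $M\in D^b_{f.g.}(R)$. Hence $\Lambda F$ is bounded coherent on each $W$, and $F\cong\Gamma\Lambda F$.

2) The condition is clearly sufficient. Let $F\in\Perf_t(\fX)^\natural$, so that $\Kos\otimes M$ is perfect and $M$ is bounded. Let $\widehat R$ be the derived completion of $R$. We show that $M$ lies in the thick subcategory generated by $\widehat R$.

The complex $\overline M=M\otimes R/I$ is a direct summand of $\Kos\otimes M\otimes R/I$. So it is represented by finitely generated projective $R/I$-modules in degrees $[a,0]$, after a shift. The top cohomology of $M$ is non-zero modulo $I$, hence $M\in D^{\le0}(R)$. Choose $\widehat R^{\,r}\to M$ inducing a surjection onto $H^0(M)/I=H^0(\overline M)$. Its cone $M'$ is derived complete, lies in $D^{\le-1}(R)$, and $\Kos\otimes M'$ is perfect.

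If $a<0$, then $\overline{M'}$ has amplitude $[a,-1]$ and we conclude by induction. Let $a=0$. For an $R/I$-module $N$, the complex $\bR\Hom_R(M,N)=\bR\Hom_{R/I}(\overline M,N)$ is concentrated in degree $0$. The cohomology of $\Kos\otimes M'$ consists of finitely many $R/I$-modules in negative degrees. Therefore $\Kos\otimes\bR\Hom(M,M')\in D^{\le-1}(R)$. Since $\bR\Hom(M,M')$ is derived complete, $\Hom(M,M')=0$. Thus $M$ is a direct summand of $\widehat R^{\,r}$.
\end{proof}

In setting (N) it follows that $\Gamma$ identifies $\Perf(\fX)$ with $\Perf_t(\fX)^\natural$. In setting (Q) we have $\bR\End(\one|_W)=\widehat R$. So part 2) says that $\Perf_Y(X)^\natural$ consists of the objects which are locally perfect over the derived completion. We take this as our model of $\Perf(\hX)$.

\section{Definition of the intrinsic completion}
\label{definition}

For an object $G$ of a triangulated category with direct sums, let $[G]$ be the smallest strictly full subcategory which contains $G$ and is closed under direct sums, direct summands and extensions. A morphism $u$ is a \emph{$G$-ghost} if $\Hom(G[i],u)=0$ for all $i$.

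Let $\cT$ be an essentially small Karoubian enhanced triangulated category. We write $D(\cT)$ for the derived category of right DG modules over its enhancement, and identify $\cT$ with $D(\cT)^c$.

\begin{defi}
A module $M\in D(\cT)$ has finite width if $M\in[G]$ for some $G\in\cT$. It is locally finitely presented if
\begin{equation}
\Hom_{D(\cT)/\cT}\Bigl(\bigoplus_\alpha G[n_\alpha],M\Bigr)=0
\end{equation}
for every $G\in\cT$ and every family of integers $n_\alpha$. The intrinsic completion $\widehat\cT\subset D(\cT)$ is the full subcategory of modules with both properties.
\end{defi}

\begin{lemma}\label{criterion}
1) $\widehat\cT$ is a thick subcategory containing $\cT$.

2) A module $M$ is locally finitely presented if and only if it satisfies:

$(*)$ for every $M\to M'$ with cone in $\cT$ and every $G\in\cT$, there is a $G$-ghost $M'\to M''$ with cone in $\cT$.
\end{lemma}

\begin{proof}
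1) Locally finitely presented modules clearly form a thick subcategory containing $\cT$. If $M\in[G]$ and $M'\in[G']$, then $M[n]\in[G[n]]$, and an extension of $M$ by $M'$ lies in $[G\oplus G']$. So the same holds for modules of finite width.

2) Suppose $M$ is locally finitely presented. Then so is $M'$. The sum $S\to M'$ of all morphisms $G[n]\to M'$ vanishes in $D(\cT)/\cT$, so it factors through some $C\in\cT$. Take $M''=\Cone(C\to M')$.

Conversely, a morphism from $S=\bigoplus G[n_\alpha]$ to $M$ in the quotient is given by a roof $S\to M'\leftarrow M$ whose second arrow has cone in $\cT$. The composite $S\to M'\to M''$ is zero, and $M'\to M''$ is invertible in the quotient.
\end{proof}

By the octahedral axiom, $(*)$ can be iterated. Thus for all $G$ and $N$ there is a composite of $N$ $G$-ghosts which starts at $M$ and has cone in $\cT$.

\section{Generation properties of torsion complexes}
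\label{properties}

In this section $\fX$ is as in (N) or (Q), and $\cT$ is a subcategory of definition. Write $F^{(\N)}$ for a countable direct sum of copies of $F$. Let $\Sigma(\fX)\subset D_t(\fX)$ be the thick subcategory generated by all $K^{(\N)}$ with $K\in\Perf_t(\fX)$. It contains $\Perf_t(\fX)$, and it is closed under tensor products and under $F\mapsto F^{(\N)}$.

For separated schemes and without supports, a statement of the following kind is due to Neeman \cite{Ne2}. The argument below is different and does not use separatedness.

\begin{lemma}\label{sigma}
Let $U\subset\fX$ be open with complement $Z$, and $K\in\Perf_t(\fX)$. Then $\Gamma_ZK$ and $L_UK$ belong to $\Sigma(\fX)$.
\end{lemma}

\begin{proof}
The two assertions are equivalent by (F2).

First suppose that $Z$ lies in an affine open $W$, where it is cut out by $f_1,\dots,f_r\in R$, $r\ge1$. Let $f$ be one of these functions. By (F3), multiplication by $f$ on $K|_W$ is represented by a diagram $K\xleftarrow{a}C\xrightarrow{b}K$ in $\Perf_t(\fX)$. Define
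\[
\varphi:C^{(\N)}\to K^{(\N)}
\]
by mapping the $n$-th summand to the $n$-th one by $a$ and to the $(n+1)$-th one by $-b$. Over $W$, the cone of $\varphi$ is the telescope $K|_W\otimes R_f$. Let $M_f$ be the fibre of the map $K\to\Cone(\varphi)$ given by the initial summand. Then $M_f\in\Sigma(\fX)$ and $M_f|_W\cong K|_W\otimes(R\to R_f)$. Hence
\[
M:=M_{f_1}\otimes\dots\otimes M_{f_r}\in\Sigma(\fX),\qquad M|_W\cong(\Gamma_ZK^{\otimes r})|_W.
\]
We have $\fX=U\cup W$ and $M|_{U\cap W}=0$. So (F2) gives $M\cong L_UM\oplus L_WM$. For the same reason $\Gamma_ZK^{\otimes r}\cong L_W\Gamma_ZK^{\otimes r}\cong L_WM$, and this object lies in $\Sigma(\fX)$. By (F1), $K$ is a direct summand of $K^{\otimes r}\otimes(K^\vee)^{\otimes(r-1)}$. Therefore $\Gamma_ZK\in\Sigma(\fX)$.

In general we use induction on the number of affine opens covering $\fX$. Write $\fX=V\cup W$, with $W$ affine and the lemma known for $V$, and let $j:V\to\fX$ be the inclusion. The complement of $V$ lies in $W$, so $L_VK'\in\Sigma(\fX)$ for all $K'\in\Perf_t(\fX)$. By (F2) and (F3), it follows that $j_*\Sigma(V)\subset\Sigma(\fX)$. Now consider the triangle
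\[
\Gamma_{Z\setminus V}K\to\Gamma_ZK\to j_*\Gamma_{Z\cap V}(K|_V).
\]
The left term is in $\Sigma(\fX)$ by the first case, and the right term by induction.
\end{proof}

\begin{lemma}\label{width}
There is $K\in\Perf_t(\fX)$ with $\one\in[K]$.
\end{lemma}

\begin{proof}
Let $\cW_0$ be the union of the $[K]$, $K\in\Perf_t(\fX)$. It is thick, it contains $\Sigma(\fX)$, and $F\in\cW_0$ implies $[F]\subset\cW_0$. By (F2) it suffices to show that $L_W\one\in\cW_0$ for affine $W$.

Each $\Kos(x_1^n,\dots,x_s^n)$ is an iterated extension of copies of $\Kos$. So \eqref{unit} gives $\one|_W\in[\Kos^\vee\oplus\Kos^\vee[1]]$. By (F3), $\one|_W\in[K|_W]$ for some $K\in\Perf_t(\fX)$. Hence $L_W\one\in[L_WK]$, and $L_WK\in\cW_0$ by Lemma \ref{sigma}.
\end{proof}

The next proof uses a tensor nilpotence argument of Balmer \cite{Ba}.

\begin{lemma}\label{split}
For each $G\in\cT$ there are $K\in\Perf_t(\fX)$ and $\eta:\one\to K$ such that $\eta\otimes G$ is a split monomorphism.
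\end{lemma}

\begin{proof}
Take the $W_i$ from (F2). By (F3), choose $P\in\Perf_t(\fX)$ such that each $P|_{W_i}$ has the Koszul complex of $W_i$ as a direct summand. Let $\xi:J\to\one$ be the fibre of the coevaluation $\one\to P^\vee\otimes P$. Then $\xi\otimes P=0$.

Let $\cN$ consist of the objects $F$ with $\xi^{\otimes n}\otimes F=0$ for some $n$. It is thick, since the exponents add in a triangle, and it contains every $P\otimes F$.

Let $j:W\to\fX$ be one of the $W_i$. The complex $G|_W$ is bounded and its cohomology is killed by a power of $I$. So it is finitely built from $R/I$-modules $N$. Such an $N$ is a direct summand of $\Kos\otimes N$, hence $j_*N$ is a direct summand of $P\otimes j_*N$. Thus all $L_{W_i}G$ lie in $\cN$, and so does $G$.

If $\xi^{\otimes n}\otimes G=0$, take $K=\Cone(\xi^{\otimes n})$. It is an iterated extension of the objects $J^{\otimes i}\otimes P^\vee\otimes P$, $0\le i<n$. These are perfect, because $J\otimes-$ preserves $\Perf_t(\fX)$.
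\end{proof}

\begin{lemma}\label{ghost}
Let $G\in\cT$, $K\in\Perf_t(\fX)$, and let $W$ be an affine open. There are $G'\in\cT$ and $N\ge1$ with the following property. If $u$ is a composite of $N$ $G'$-ghosts between bounded below objects of $D_t(\fX)$, then $(K\otimes u)|_W$ is a $G|_W$-ghost.
\end{lemma}

\begin{proof}
Call $M\in D_t(\fX)$ good if there are $G'$ and $N$ such that $M\otimes u$ is a $G$-ghost for all such $u$. For $P\in\Perf_t(\fX)$ and bounded below $F$, (F4) gives
\[
\Hom(G[i],P^{(\N)}\otimes F)\cong\Hom(P^\vee\otimes G[i],F)^{(\N)}.
\]
So $P^{(\N)}$ is good, with $G'=P^\vee\otimes G$ and $N=1$. Shifts and direct summands of good objects are good.

Let $M_1\to M\to M_2$ be a triangle with $M_i$ good for $(G_i,N_i)$. Write a composite of $N_1+N_2$ $(G_1\oplus G_2)$-ghosts as $u_1u_2$, where $M_i\otimes u_i$ is a $G$-ghost. After applying $u_2$, a morphism from $G[i]$ to $M\otimes F$ lifts to the term with $M_1$. It is then killed by $u_1$. So $M$ is good.

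Hence all objects of $\Sigma(\fX)$ are good. By Lemma \ref{sigma} this applies to $L_WK$. It remains to note that
\[
\Hom(G[i],L_WK\otimes F)\cong\Hom(G|_W[i],(K\otimes F)|_W).\qedhere
\]
\end{proof}

The last lemma is a version for complexes of a result of Delfino and Marley \cite{DM}.

\begin{lemma}\label{test}
Let $R$ be a commutative Noetherian ring, $G\in D^b_{f.g.}(R)$ and $E\in D^+(R)$. Suppose that all $\Ext^i(G,E)$ are finitely generated. Then so are all $\Ext^i(N,E)$, for every $N\in D^b_{f.g.}(R)$ whose support lies in that of $G$.
\end{lemma}

\begin{proof}
It suffices to treat $N=R/\fp$ with $\fp$ in the support of $G$. Suppose that $\fp$ is a maximal counterexample, and let $i$ be minimal with $\Ext^i(R/\fp,E)$ not finitely generated. A finite $R/\fp$-module $H$ of rank $r$ contains $(R/\fp)^r$, with cokernel supported on strictly larger primes. So $\Ext^q(H,E)\cong\Ext^q(R/\fp,E)^r$ modulo the Serre class of finitely generated modules.

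The complex $G'=R/\fp\otimes G$ is bounded above, its cohomology modules are finite over $R/\fp$, and $G'_\fp\ne0$. Let $b$ be maximal with $H^b(G')$ of positive rank. In the spectral sequence
\[
\Ext^q(H^j(G'),E)\Rightarrow\Ext^{q-j}(G',E)
\]
each total degree has finitely many non-zero terms, and the terms with $q<i$ or $j>b$ are finitely generated. The corner term $(q,j)=(i,b)$ therefore shows that $\Ext^{i-b}(G',E)$ is not finitely generated. But $\bR\Hom(G',E)\cong\bR\Hom(R/\fp,\bR\Hom(G,E))$ has finitely generated cohomology modules, a contradiction.
\end{proof}

\section{Relation to formal schemes}
\label{relation}

\subsection{The comparison theorem}

Together with Proposition \ref{cofinite}, the following theorem gives Theorem \ref{intro2}.

\begin{theo}\label{main}
Let $\fX$ be as in (N) or (Q), and $\cT$ a subcategory of definition. Then the functor
\[
h:D_t(\fX)\to D(\cT),\qquad h(F)=\bR\Hom(-,F)|_\cT,
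\]
restricts to an equivalence $\cT^\natural\cong\widehat\cT$.
\end{theo}

\begin{proof}
\emph{Step 1: modules of finite width.} Let $\cW\subset D_t(\fX)$ be the union of the $[G]$, $G\in\cT$. It is thick. The objects of a given $[G]$ are uniformly bounded, so by (F4) the functor $h$ preserves their direct sums.

The map $\bR\Hom(E,F)\to\bR\Hom(hE,hF)$ is an isomorphism for $E=G$ by the Yoneda lemma, hence for all $E\in[G]$. So $h$ is fully faithful on $\cW$. It sends $[G]$ into $[hG]$. The essential image of $[G]$ is closed under direct sums and extensions, and also under direct summands, since idempotents split in $D_t(\fX)$. Thus $h$ identifies $\cW$ with the modules of finite width.

If $M$ has finite width, so do all modules occurring in $(*)$. By Lemma \ref{criterion}, it remains to prove that $\cT^\natural$ consists exactly of the objects of $\cW$ which satisfy $(*)$ in $\cW$.

\emph{Step 2: objects of $\cT^\natural$ have both properties.} Let $F\in\cT^\natural$. With $K$ as in Lemma \ref{width}, we have $F\cong\one\otimes F\in[K\otimes F]$. So $F\in\cW$.

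Let $F\to F'$ have cone in $\cT$, so that $F'\in\cT^\natural$. Given $G\in\cT$, take $\eta:\one\to K$ from Lemma \ref{split}. Its transpose gives a morphism $c:K^\vee\otimes F'\to F'$ with source in $\cT$. The induced map
\[
\Hom(G[i],K^\vee\otimes F')\cong\Hom(K\otimes G[i],F')\to\Hom(G[i],F')
\]
is composition with $\eta\otimes G[i]$, hence is surjective. So $F'\to\Cone(c)$ is a $G$-ghost with cone in $\cT$. This proves $(*)$.

\emph{Step 3: the converse in setting (N).} Let $F\in[G_0]$ satisfy $(*)$, where $G_0\in\cT$. Fix $K\in\Perf_t(\fX)$ and an affine open $W$, and choose $G\in\cT$ with support $\fX$. By $(*)$ and Lemma \ref{ghost}, there is a triangle
\begin{equation}\label{approx}
C\to F\xrightarrow{u}F',\qquad C\in\cT,
\end{equation}
such that $(K\otimes u)|_W$ is a $G|_W$-ghost. Put $E=(K\otimes F)|_W$. Then $\Ext^i_R(G|_W,E)$ is a quotient of $\Ext^i_R(G|_W,(K\otimes C)|_W)$, so it is finitely generated.

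Lemma \ref{test} with $N=K|_W$ shows that $K^\vee|_W\otimes E\in D^b_{f.g.}(R)$. By (F1), $E$ is a direct summand of $(K\otimes K^\vee)|_W\otimes E$, so $E\in D^b_{f.g.}(R)$. As $W$ is arbitrary, $K\otimes F$ lies in $\cT_1:=D^b_{coh,t}(\fX)$.

We also have $K\otimes F\in[K\otimes G_0]$. By Step 1 applied to $\cT_1$, the compact object $K\otimes F$ of $D(\cT_1)$ lies in the localizing subcategory generated by the compact object $K\otimes G_0$. It then lies in the thick subcategory generated by $K\otimes G_0$ \cite[Lemma 2.2]{Ne1}, and hence in $\cT$. So $F\in\cT^\natural$.

\emph{Step 4: the converse in setting (Q).} Let $F$, $G_0$, $K$ and $W$ be as in Step 3, and put $P=K^\vee\otimes K$. Represent $(P\otimes G_0)|_W$ by a complex of projective modules in degrees $[a,b]$. Objects of projective amplitude $[a,b]$ are closed under direct sums, direct summands and extensions. So $E=(P\otimes F)|_W$ is also represented by projective modules in degrees $[a,b]$. By its stupid filtration, any composite of $b-a+1$ morphisms which are zero on cohomology, starting at $E$, vanishes.

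Apply Lemma \ref{ghost} with $G=K$. To say that $(K\otimes u)|_W$ is a $K|_W$-ghost is to say that $(P\otimes u)|_W$ is zero on cohomology. By $(*)$, choose a triangle \eqref{approx} in which $u$ is a composite of $N(b-a+1)$ $G'$-ghosts. Then $(P\otimes u)|_W=0$, so $E$ is a direct summand of the perfect complex $(P\otimes C)|_W$. Thus $P\otimes F$ is perfect. Finally, $K\otimes F$ is a direct summand of $K\otimes P\otimes F$, so it lies in $\Perf_t(\fX)=\cT$.
\end{proof}

\subsection{Double centralizers}
\label{centralizers}

Recall from \cite{Ef1} that $\widehat{D(X)}_\cT=D(\widehat\cA_\cT)$, where $\cA=\Perf(X)$ and $\widehat\cA_\cT$ is opposite to the full DG subcategory of $D(\cT^{op})$ on the modules $\bR\Hom(P,-)|_\cT$, $P\in\Perf(X)$. In setting (Q), let $\Perf_{alg}(\hX)\subset\Perf(\hX)$ be the thick subcategory generated by the objects $\Gamma P$. The next proof is the global form of the Morita argument of \cite{DGI,PSY1}.

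\begin{prop}\label{double}
Let $(X,Y)$ be as in (Q), and let $\cT$ be an essentially small thick subcategory with $\Perf_Y(X)\subset\cT\subset D_Y(X)$. Then $(\widehat{D(X)}_\cT)^c\cong\Perf_{alg}(\hX)$, compatibly with the functors from $\Perf(X)$.
\end{prop}

\begin{proof}
Define $m:D_Y(X)\to D(\cT^{op})$ by $m(F)(G)=\bR\Gamma(X,F\otimes G)$. This functor preserves direct sums. It sends $K\in\Perf_Y(X)$ to the representable module $\bR\Hom(K^\vee,-)$. So it preserves compact objects and is fully faithful on them. Hence it is fully faithful.

For $P\in\Perf(X)$ we have $\bR\Hom(P,-)|_\cT\cong m(\Gamma P^\vee)$, functorially in $P$. Thus $\widehat\cA_\cT$ is opposite to the full DG subcategory on the objects $\Gamma P^\vee$. These are dualizable in $D_Y(X)$, with duals $\Gamma P$, and duality gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
The rows are given by Proposition \ref{double} and Theorem \ref{intro2}. The left vertical arrow is the equivalence of Proposition \ref{double} followed by $h$. It sends the image of $P\in\Perf(X)$ to $\bR\Hom(-,P)|_\cT$.

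If $E$ is perfect on $\hX$ and $G\in\cT$, then $\bR\Hom(E,G)=\bR\Gamma(E^\vee\otimes G)$ is bounded. Conversely, let $E\in D^b_{coh}(\hX)$ satisfy $\Hom(E,k(y)[i])=0$ for $i\gg0$, for each closed point $y$. On an affine neighbourhood $\Spf R$ of $y$, the complex $E$ is given by some $M\in D^b_{f.g.}(R)$. The minimal free resolution of $M_y$ is finite, so $E$ is perfect near $y$. Every point specializes to a closed point, so $E$ is perfect.
\end{proof}

\subsection{Consequences}
\label{consequences}

\begin{proof}[Proof of Corollary \ref{affine}]
The category $\langle M\rangle$ is stable under tensoring with perfect complexes, and $M$ has support $V(I)$. So it is a subcategory of definition for $\Spf\widehat R_I$. We have $D^b_{coh}(\Spf\widehat R_I)\cong D^b_{f.g.}(\widehat R_I)$, and $\Kos$ generates $\Perf_t(\Spf\widehat R_I)$ as a thick subcategory. Now apply Theorem \ref{intro2}.
\end{proof}

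\begin{proof}[Proof of Corollary \ref{morita}]
1) The category $D^b_{coh,Y}(X)$ is the bounded derived category of the abelian category of coherent sheaves supported on $Y$. The bounded derived category of any abelian category has a unique enhancement \cite{CNS}. So the two given categories have quasi-equivalent enhancements, and Theorem \ref{intro1} applies.

2) It suffices to show that $E\in D^b_{coh}(\hX)$ is torsion if and only if $\Hom(E,F)$ has at most countable dimension for all $F\in D^b_{coh}(\hX)$. If $E$ is torsion, each sheaf $\mathcal Ext^q(E,F)$ is coherent on a scheme of finite type over $k$. Its cohomology has at most countable dimension, and hence so does $\Hom(E,F)$.

Suppose $E$ is not torsion, and let $\cI$ be the ideal of $Y$. For some cohomology sheaf $H$ of $E$, the supports of the $\cI^nH$ are all non-empty, so they share a closed point $y$. Put $A=\widehat\cO_{X,y}$ and $\widehat E=E_y\otimes A$. The support of $\widehat E$ is not contained in $V(\cI A)$. Choose a prime $\fp$ maximal among those in this support which do not contain $\cI A$. Then $B=A/\fp$ has dimension one.

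The modules $B/\cI^nB$ have finite length, so $B$, placed at $y$, is a coherent sheaf on $\hX$. The complex $\bR\Hom(E,B)=\bR\Hom_A(\widehat E,B)$ has finitely generated cohomology modules over $B$, and its localization at $\fp$ is non-zero. So some $\Hom(E,B[i])$ contains a copy of $B\supset k[[t]]$, which has uncountable dimension.
\end{proof}

\begin{remark}
For $\cT=\Perf_Y(X)$ we have $D(\cT)=D_Y(X)$, and conditions (a) and (b) refer only to the triangulated structure of this category. Hence every exact equivalence $D_Y(X)\cong D_{Y'}(X')$, monoidal or not, takes $\Perf(\hX)$ onto $\Perf(\widehat X'_{Y'})$. Compare \cite{BS}, where these objects are singled out by dualizability.
\end{remark}

\begin{remark}
No construction depending on $\cT$ alone can extend Theorem \ref{intro2} to Artin stacks. Over a field of characteristic zero, $\Perf(B\mathbb G_a)$ and $\Perf_{\{0\}}(\mathbb A^1)$ are equivalent: both are perfect modules over an exterior algebra on one generator of degree $1$. The completion of $B\mathbb G_a$ along itself has finite-dimensional morphism spaces between perfect complexes, while $\Spf k[[t]]$ does not.
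\end{remark}

\section{Algebraizable complexes on surfaces}
\label{sect_surfaces}

\begin{proof}[Proof of Theorem \ref{surfaces}]
Both categories split according to the connected components of $Y$, so we may assume $Y$ connected. The intersection matrix is then irreducible, with non-negative entries off the diagonal. By the Perron--Frobenius theorem, its largest eigenvalue $\lambda$ is simple and has a positive eigenvector. This vector can be taken rational if $\lambda=0$; otherwise we approximate it by a rational one. We get a divisor $D=\sum a_iY_i$, with all $a_i>0$, such that every $D\cdot Y_i$ has the sign of $\lambda$.

Let $\cI=\cO(-D)$, and let $\cO(1)$ be very ample on $X$. Since $\hX$ is regular, $\Perf(\hX)=D^b_{coh}(\hX)$.

\emph{The case $\lambda\le0$.} Let $F$ be a coherent sheaf on $\hX$, and put $F_n=\cI^nF/\cI^{n+1}F$. The sheaves $F_n(nD)$ form a chain of quotients of $F_0$, which stabilizes. A fixed coherent sheaf on $D$, twisted by a line bundle of large enough degree on each $Y_i$, has no $H^1$. As $-D\cdot Y_i\ge0$, for $m\gg0$ we get $H^1(F_n(m))=0$ for all $n$ simultaneously.

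Hence $H^0(F(m))\to H^0(F_0(m))$ is surjective. By Nakayama's lemma, $F(m)$ is globally generated for $m\gg0$. So $F$ has a left resolution by finite sums of sheaves $\cO(-m)$. The groups $\Ext^i$ between coherent sheaves on $\hX$ vanish for $i>3$. Therefore $F$ is a direct summand of a stupid truncation of this resolution, and $F\in\Perf_{alg}(\hX)$.

\emph{The case $\lambda>0$.} Consider the graded rings
\[
S'=\bigoplus_{m\ge0}H^0(X,\cO(m))\subset S=\bigoplus_{m\ge0}H^0(\hX,\cO(m)).
\]
As $\hX$ is regular and connected, a non-zero section of a line bundle on it is everywhere a non-zero-divisor. In particular $S$ is a domain.

We first make a growth estimate, as in \cite{Ha}. We have $\dim S_m\le\sum_{n\ge0}h^0(\cO_D(m)(-nD))$. The sheaf $\cO_D$ has a finite filtration by line bundles $L$ on the curves $Y_i$, and $h^0(L)\le\max(0,\deg L+1)$. Since $D\cdot Y_i>0$, the sum has $O(m)$ non-zero terms, each of size $O(m)$. Thus $\dim S_m=O(m^2)$.

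If a homogeneous $s\in S$ of positive degree were transcendental over $S'$, then $\dim S_m$ would grow at least cubically. So $s$ satisfies a homogeneous equation over $S'$. If $s\ne0$, we can arrange that its constant term is non-zero. Hence $s$ divides a non-zero homogeneous element of $S'$.

Let $\cS\subset\Coh(\hX)$ be the Serre subcategory of sheaves killed by a non-zero homogeneous element of $S'$. In $\Coh(\hX)/\cS$ all $\cO(m)$ are isomorphic to $\cO$. A non-zero endomorphism of $\cO$ in this quotient has the form $s\circ a^{-1}$, with non-zero $a\in S'_e$ and $s\in S_e$, $e>0$. It is invertible, because $s$ is injective and its cokernel lies in $\cS$.

If the endomorphisms of an object of an abelian category form a division ring, then its finite iterated self-extensions are closed under kernels, cokernels and extensions \cite[1.2]{Ri}. Let $\cU\subset\Coh(\hX)/\cS$ be this subcategory for $\cO$. Complexes with cohomology in $\cU$ form a thick subcategory containing all $\cO(m)$, hence containing $\Perf_{alg}(\hX)$. Rank is additive and vanishes on $\cS$, so an object of $\cU$ of rank zero is zero. We conclude that every coherent sheaf of rank zero in $\Perf_{alg}(\hX)$ lies in $\cS$.

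Now take a closed point $y\in Y$, local parameters $x_1,x_2\in\cO_{X,y}$, and a series $\phi\in tk[[t]]$ transcendental over $k(t)$. Put
\[
B=\widehat\cO_{X,y}/(x_2-\phi(x_1))\cong k[[t]].
\]
The map $\cO_{X,y}\to B$ is injective, since its image has transcendence degree two. So the $B/\cI^nB$ have finite length, and $B$ is a coherent sheaf on $\hX$. It has rank zero and does not lie in $\cS$. Hence $B\notin\Perf_{alg}(\hX)$.
\end{proof}

\end{document}
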